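\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\title[The best constant in the fractional HSM inequality]
{The best constant in the fractional Hardy--Sobolev--Maz'ya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D10; Secondary 46E35, 35R11}
\keywords{fractional Hardy--Sobolev--Maz'ya inequality, best constant, ball,
half-space, simply connected domain, Robin function}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\sloppy

\begin{abstract}
We determine when the fractional Hardy--Sobolev--Maz'ya inequality of order
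$1<\alpha<2$ holds on a ball or a half-space with the sharp Hardy constant and the
sharp Sobolev constant at once. This happens exactly when $n=2$ and $\alpha$ is at
least a critical exponent, and in all other cases the best constant is attained. For
$\alpha$ close to $2$ we obtain both sharp constants on every simply connected planar
domain. We also show that the half-space does not have the smallest constant among
convex domains. For $\alpha=2$ this disproves, in high dimensions, a conjecture of
Tertikas and Tintarev.
\end{abstract}
\maketitle

\section{Main results and discussion}

Let $n\geq 2$, $1<\alpha<2$ and $2^*=2n/(n-\alpha)$. With an open set $D\subset\R^n$
we associate the form
\[
\E_D(u)=\frac12\int_D\!\int_D\frac{(u(x)-u(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy .
\]
Given a positive function $d$ on $D$, we denote by $C(D,d)$ the largest $c$ for which
\begin{equation}\label{HSM}
\E_D(u)\geq\kappa_{n,\alpha}\int_D\frac{u^2}{d^{\alpha}}\,dx
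+c\left(\int_D|u|^{2^*}dx\right)^{2/2^*},\quad u\in C_c^\infty(D).
\end{equation}
By mollification, (\ref{HSM}) extends to $C_c(D)$. The number
\[
\kappa_{n,\alpha}=\pi^{\frac{n-1}{2}}
\frac{\Gamma(\frac{1+\alpha}{2})}{\Gamma(\frac{n+\alpha}{2})}\,
\frac{b_\alpha-2^\alpha}{\alpha2^\alpha},\qquad
b_\alpha=\frac{\Gamma(\frac{1+\alpha}2)\Gamma(\frac{2-\alpha}2)}{\Gamma(\frac32)},
\]
is the sharp Hardy constant of convex sets for $d=\delta_D=\dist(\cdot,D^c)$, see
\cite{LS}. For the half-space $\Pi=\{x_n>0\}$ and the unit ball $B$ we abbreviate
\[
C_\Pi=C(\Pi,x_n),\qquad C_B=C(B,\varrho),\qquad \varrho(x)=\tfrac12(1-|x|^2).
\]

Sloane \cite{Sloane} proved that $C_\Pi>0$, and Dyda \cite{Dyda} that $C_B>0$. Dyda and
Frank \cite{DF} then bounded $C(D,m_D)$ from below uniformly over all open
$D\subsetneq\R^n$. Here
\[
m_D(x)^{-\alpha}=\frac{\int_{S^{n-1}}d_h(x)^{-\alpha}\,dh}{\int_{S^{n-1}}|h_n|^\alpha\,dh},
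\qquad d_h(x)=\inf\{|t|:x+th\notin D\},
\]
and $m_D\leq\delta_D$ for convex $D$. The $L^p$ versions are in \cite{DF,DKij}. These
papers do not identify the best constant. By scaling, it is at most the sharp constant
in $\E_{\R^n}(u)\geq\sigma\|u\|_{2^*}^2$, which by \cite{Lieb} equals
\[
\sigma=\sigma_{n,\alpha}=
\frac{2\pi^{\frac{n+\alpha}2}\Gamma(\frac{2-\alpha}2)}{\alpha\,\Gamma(\frac{n-\alpha}2)}
\left(\frac{\Gamma(\frac n2)}{\Gamma(n)}\right)^{\alpha/n},
\qquad \sigma_{2,\alpha}=\frac2\alpha\,\pi^{1+\alpha/2}.
\]

For the Laplacian on the three-dimensional half-space, Benguria, Frank and Loss
\cite{BFL} showed that subtracting the Hardy term does not lower the Sobolev constant.
Dyda and Frank \cite[Section 2]{DF} asked what happens in the nonlocal case. Lu and Yang
\cite{LY} extended the result of \cite{BFL} to $(-\Delta)^{\alpha/2}$ with $n\geq3$ and
$n-1\leq\alpha<n$, a range which contains no $\alpha<2$. Related minimization problems
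are studied in \cite{FJX,MN,FT,CC}.

In this note we decide when $C_\Pi=\sigma$ and when $C_B=\sigma$, for all $n\geq 2$ and
$1<\alpha<2$, see Theorem~\ref{main}. Neither equality holds if $n\geq3$. In the plane
there are exponents $\frac32<\alpha_\Pi<\alpha_B\leq\frac74$ such that
\[
C_\Pi=\sigma\iff\alpha\geq\alpha_\Pi,\qquad C_B=\sigma\iff\alpha\geq\alpha_B .
\]
The exponent $\alpha_\Pi$ is the root of the explicit equation (\ref{root}), and a rough
numerical evaluation gives $\alpha_\Pi\approx1.56$. Each of the two constants is
attained precisely when it is smaller than $\sigma$, see Theorem~\ref{attained}.

Next we obtain the sharp form of the inequality of \cite{DF} on domains with no
symmetry, see Theorem~\ref{planar}. There is an absolute $\alpha_*<2$ such that for
$\alpha_*\leq\alpha<2$ and \emph{every} simply connected domain $D\subsetneq\R^2$
\begin{equation}\label{sharp}
\E_D(u)\geq\kappa_{2,\alpha}\int_D\frac{u^2}{m_D^{\alpha}}\,dx
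+\frac2\alpha\,\pi^{1+\alpha/2}\left(\int_D|u|^{2^*}dx\right)^{2/2^*},\quad u\in C_c(D).
\end{equation}
For such $\alpha$ all convex planar domains thus satisfy
$C(D,\delta_D)=C_\Pi=\sigma$.

One may ask whether $C(D,\delta_D)=C_\Pi$ for convex $D$ and all $n$ and $\alpha$. For
the Laplacian this was conjectured by Tertikas and Tintarev \cite{TT}, see also
\cite[Section 1]{BFL}. The answer is negative, see Theorem~\ref{counter}. The equality
fails in every dimension for some $\alpha$, and it fails for every $1<\alpha\leq2$ in
high dimensions.

Some questions remain open. We have no formula for $C_\Pi$ and $C_B$ when they are
smaller than $\sigma$. We do not find the least $\alpha_*$, which is at least
$\alpha_\Pi$, and we do not know if (\ref{sharp}) extends to all open planar sets.

\section{Proofs}

We write $s=\alpha/2$, $q=2^*$, $B_r=\{|x|<r\}$ and
\[
\A=\frac{s4^s\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)},\qquad
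k_D(x)=\int_{D^c}\frac{dy}{|x-y|^{n+\alpha}}.
\]
For $u\in C_c^\infty(D)$ we then have
\begin{equation}\label{full}
\int u\,(-\Delta)^su\,dx=\A\,\E_{\R^n}(u)=\A\,\E_D(u)+\A\int_Dk_Du^2\,dx .
\end{equation}
Let $G_D$ be the Green function of $(-\Delta)^s$ with zero condition on $D^c$, and let
$H_D(y)=\lim_{x\to y}(G_{\R^n}-G_D)(x,y)$. M.~Riesz's formula \cite{BGR} reads
\begin{equation}\label{Riesz}
G_B(x,y)=\frac{\Gamma(\frac n2)\,|x-y|^{\alpha-n}}{4^s\pi^{n/2}\Gamma(s)^2}
\int_0^{4\varrho(x)\varrho(y)/|x-y|^2}\frac{t^{s-1}\,dt}{(1+t)^{n/2}} .
\end{equation}
Integration over $(0,\infty)$ gives $G_{\R^n}$ instead, so
\begin{equation}\label{HB}
H_B(y)=\frac{\Gamma(\frac n2)}{2^n\pi^{n/2}\Gamma(s)^2(\frac n2-s)}\,\varrho(y)^{\alpha-n}.
\end{equation}

The first lemma adapts to singular potentials a theorem of De Nitti and K\"onig, which
for the Laplacian is due to Druet \cite{Druet}. Products such as $G_DVG_D$ denote
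compositions of kernels.

\begin{lem}\label{criterion}
Let $\alpha<n<2\alpha$, let $D\subsetneq\R^n$ be open, and let $V\geq0$ be a locally
bounded Borel function on $D$. Suppose that
$Q(u):=\A\,\E_{\R^n}(u)-\int Vu^2\geq0$ on $C_c^\infty(D)$, and put
\[
T(y)=\sum_{k\geq1}\big(G_D(VG_D)^k\big)(y,y)\in[0,\infty].
\]
If $T\leq H_D$ on $D$, then $Q(u)\geq\A\sigma\|u\|_q^2$ on $C_c^\infty(D)$. For continuous
$V$ the converse is also true.
\end{lem}

\begin{proof}
Let $\Omega$ be smooth and bounded, let $U\in C(\overline\Omega)$, and let
$(-\Delta)^s-U$ be coercive on $\Omega$, with Green function $G^U$. By
\cite[Theorem 1.2]{DK}, the form of this operator dominates $\A\sigma\|u\|_q^2$ if and
only if the Robin function $\lim_{x\to y}(G_{\R^n}-G^U)(x,y)$ is nonnegative on $\Omega$.

Take smooth sets $D_j\Subset D$ increasing to $D$, and numbers $0<\theta_j<1$ increasing
to $1$. Put $G_j=G_{D_j}$ and $V_j=\theta_jV1_{D_j}$, and let $T_j$ be the corresponding
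series. The inequality for $(D,V)$ holds if and only if it holds for all $(D_j,V_j)$.
Since $Q\geq0$, the operator $(-\Delta)^s-V_j$ is coercive on $D_j$, and
$K_j=V_j^{1/2}G_jV_j^{1/2}$ has norm at most $\theta_j$ on $L^2$. The Green function of
$(-\Delta)^s-V_j$ is
\[
G_j(x,y)+\big\langle V_j^{1/2}G_j(\cdot,x),(1-K_j)^{-1}V_j^{1/2}G_j(\cdot,y)\big\rangle .
\]
As $n<2\alpha$, the map $y\mapsto G_j(\cdot,y)$ is continuous and bounded in $L^r$ for
some $r>2$. Hence the Robin function is $H_{D_j}-T_j$. We have $G_j\uparrow G_D$, so
$T_j\uparrow T$. Also $H_{D_j}\downarrow H_D$, by the mean value property of the
$\alpha$-harmonic function $(G_D-G_j)(\cdot,y)$. This proves both implications for
continuous $V$.

For general $V$ with $T\leq H_D$ we have $T_j\leq\theta_jH_{D_j}$, and
$\inf H_{D_j}>0$ by comparison with a large ball. We approximate $V_j$ boundedly and
almost everywhere by continuous functions $U\geq0$. The corresponding operators converge
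to $K_j$ in the Hilbert--Schmidt norm, and by H\"older's inequality the corresponding
series converge to $T_j$ uniformly. Thus $(-\Delta)^s-U$ is eventually coercive and has
a positive Robin function. We apply the quoted theorem and pass to the limit.
\end{proof}

We regard $B$ with the metric $\varrho^{-2}|dx|^2$, or $\Pi$ with the metric
$x_n^{-2}|dx|^2$, as the hyperbolic space $\Hy^n$. Let
$L=-\Delta_{\Hy^n}-(n-1)^2/4\geq0$ and
\begin{equation}\label{p}
p(z)=p_s(z)=\prod_{k\geq0}\frac{1+z(k+\frac12)^{-2}}{1+z(k+\frac12+s)^{-2}}
=\frac{|\Gamma(s+\frac12+i\sqrt z)|^2}{\Gamma(s+\frac12)^2}\cosh(\pi\sqrt z).
\end{equation}
Put $f=\varrho^{(n-\alpha)/2}u$ for $u\in C_c^\infty(B)$, and $f=x_n^{(n-\alpha)/2}u$ for
$u\in C_c^\infty(\Pi)$. Norms and scalar products of $f$ refer to the hyperbolic volume,
so that $\|f\|_q=\|u\|_q$. By \cite[Theorems 1.6 and 1.7]{LY},
\begin{gather}
\A\,\E_{\R^n}(u)=\Lambda\langle f,p(L)f\rangle,\qquad
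\Lambda=\Gamma(s+\tfrac12)^2/\pi,\label{conformal}\\
\langle f,(p(L)-1)f\rangle\geq c_r\|f\|_r^2,\qquad 2<r\leq q,\label{subcrit}
\end{gather}
with $c_r>0$. Since $p(z)\asymp(1+z)^s$, the space $C_c^\infty(\Hy^n)$ is a form core for
$p(L)$. We set
\[
\tau=\frac{2^\alpha}{b_\alpha},\quad F(z)={}_2F_1(-s,\tfrac n2-s;\tfrac n2;z),\quad
W_s(x)=\tau\Big(\frac{F(|x|^2)}{F(1)}-1\Big).
\]

\begin{lem}\label{hyper}
Let $Q_W(f)=\langle f,(p(L)-1-W)f\rangle$. The number
\[
\frac{\Lambda}{\A}\inf_{0\neq f\in C_c^\infty(\Hy^n)}\frac{Q_W(f)}{\|f\|_q^2}
\]
equals $C_\Pi$ for $W=0$, and $C_B$ for $W=W_s$. It equals $C(B,\delta_B)$ for
\begin{equation}\label{Wdelta}
1+W=\tau\frac{F(|x|^2)}{F(1)}+(1-\tau)\Big(\frac{1+|x|}2\Big)^\alpha .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] $0<\tau<1$, and $W_s$ is radially decreasing with
\[
0<W_s(x)\leq\frac{s(n/2-s)}{2s-1}\,(1-|x|^2).
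\]
For $n=2$ it decreases in $s\in(\frac12,1)$.
\item[(b)] $p_s$ is an increasing limit of finite sums $c-\sum_k r_k/(z+z_k)$ with
$r_k,z_k>0$. For $z>0$ it increases strictly in $s$, and
\[
(1+4z)^s\leq p_s(z)\leq1+p_s'(0)z,\qquad p_1(z)=1+4z.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In polar coordinates we find
\[
x_n^\alpha k_\Pi(x)=\frac1{2\alpha}\int_{S^{n-1}}|h_n|^\alpha dh
=\frac{\pi^{(n-1)/2}\Gamma(s+\frac12)}{\alpha\Gamma(\frac n2+s)} .
\]
Therefore $\A k_\Pi=\tau\Lambda x_n^{-\alpha}$ and $\A\kappa_{n,\alpha}=(1-\tau)\Lambda$.
The mean of $|x-y|^{-n-\alpha}$ over the sphere $|y|=R>|x|$ is
$R^{-n-\alpha}{}_2F_1(\frac n2+s,1+s;\frac n2;|x|^2/R^2)$. Termwise integration and
Euler's transformation give
\[
k_B(x)=\frac{|S^{n-1}|}{\alpha}\,{}_2F_1(\tfrac n2+s,s;\tfrac n2;|x|^2)
=\frac{|S^{n-1}|}{\alpha}\,\frac{F(|x|^2)}{(1-|x|^2)^{\alpha}} .
\]
By Gauss's formula
\begin{equation}\label{F1}
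F(1)=\frac{\Gamma(\frac n2)\Gamma(2s)}{\Gamma(\frac n2+s)\Gamma(s)}
=\frac{2^{\alpha-1}}{|S^{n-1}|}\int_{S^{n-1}}|h_n|^\alpha dh,
\end{equation}
so $\A k_B=\tau\Lambda\varrho^{-\alpha}F(|x|^2)/F(1)$. The three formulas for the
constants now follow from (\ref{full}) and (\ref{conformal}).

(a) The function $\log\tau$ is strictly concave in $s$, and it vanishes together with its
derivative at $s=\frac12$. Hence $\tau<1$ and $\tau$ decreases. We have
$F(z)=1-\sum_{k\geq1}a_kz^k$ with $a_k>0$, and
\[
W_s(x)=\tau\,\frac{\sum a_k(1-|x|^{2k})}{1-\sum a_k}
\leq\frac{-F'(1)}{F(1)}(1-|x|^2)=\frac{s(n/2-s)}{2s-1}(1-|x|^2).
\]
For $n=2$ each $a_k=s(1-s)\,(1-s)_{k-1}(2-s)_{k-1}/k!^2$ decreases in
$s\in(\frac12,1)$.

(b) The zeros and poles of a partial product in (\ref{p}) interlace on the negative
axis, and a zero is nearest to the origin. So all residues are negative. This gives the
representation, the concavity of $p_s$ and the upper bound. The function
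$t\mapsto\log(1+z/t^2)$ is decreasing and convex. Hence $\log p_s(z)$ is increasing and
concave in $s\in[0,1]$, and the lower bound follows from $p_0=1$ and $p_1=1+4z$.
\end{proof}

\begin{thm}\label{main}
Let $1<\alpha<2$. If $n\geq3$, then $C_B\leq C_\Pi<\sigma$. If $n=2$, then the equation
\begin{equation}\label{root}
\int_0^\infty\frac{\lambda\tanh(\pi\lambda)\,d\lambda}
{p_{\alpha/2}(\lambda^2)\,(p_{\alpha/2}(\lambda^2)-1)}
=\frac{\Gamma(\frac{1+\alpha}2)^2}{\pi(2-\alpha)\Gamma(\frac\alpha2)^2}
\end{equation}
has a unique solution $\alpha_\Pi\in(1,2)$, and $C_\Pi=\sigma$ if and only if
$\alpha\geq\alpha_\Pi$. There is also $\alpha_B$ such that $C_B=\sigma$ if and only if
$\alpha\geq\alpha_B$. We have $\frac32<\alpha_\Pi<\alpha_B\leq\frac74$.
\end{thm}

\begin{proof}
By Lemma~\ref{hyper}, $C_B\leq C_\Pi$, and both constants belong to a form
$\A\,\E_{\R^n}(u)-\int Vu^2$ on $B$, where $V=\Lambda(1+W)\varrho^{-\alpha}$ and $W=0$ or
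$W=W_s$. For $n\geq2\alpha$, subtracting any positive multiple of $\int u^2$ lowers the
Sobolev constant of a ball \cite{SV}, so $C_\Pi<\sigma$. From now on $n<2\alpha$, hence
$n\in\{2,3\}$.

Let $g$ be the kernel of $p(L)^{-1}$ on $\Hy^n$. By (\ref{conformal}),
\[
G_B(x,y)=\Lambda^{-1}(\varrho(x)\varrho(y))^{(\alpha-n)/2}g(x,y).
\]
Lemma~\ref{criterion} and (\ref{HB}) show that the constant equals $\sigma$ if and only
if for all $y\in\Hy^n$
\begin{equation}\label{mass}
\T_s^W(y):=\sum_{k\geq1}\big(g((1+W)g)^k\big)(y,y)\leq
\beta(s):=\frac{\Gamma(\frac n2)\Gamma(s+\frac12)^2}{2^n\pi^{\frac n2+1}\Gamma(s)^2(\frac n2-s)} .
\end{equation}
The kernel of $\phi(L)$ takes on the diagonal the value
$\int_0^\infty\phi(\lambda^2)\,d\nu(\lambda)$. The Plancherel measure $d\nu$ is
$\frac1{2\pi}\lambda\tanh(\pi\lambda)\,d\lambda$ for $n=2$, and
$\frac1{2\pi^2}\lambda^2d\lambda$ for $n=3$. Thus
\[
\T^0_s=\int_0^\infty\frac{d\nu(\lambda)}{p_s(\lambda^2)(p_s(\lambda^2)-1)} .
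\]
By Lemma~\ref{hyper}(b) this is finite, continuous and strictly decreasing for
$s>n/4$, whereas $\beta$ is increasing. For $n=3$ we compute
$\T^0_1=\beta(1)=1/(32\pi)$, so (\ref{mass}) fails for every $s<1$.

\emph{The half-plane.} For $n=2$ equation (\ref{root}) reads
$2\pi\T^0_s=2\pi\beta(s)$, and $\beta(s)\to\infty$ as $s\to1$. For $s=\frac34$ we have
\[
p_s'(0)=\frac{\pi^2}2-\sum_{k\geq0}(k+\tfrac54)^{-2}<\frac{\pi^2}2-\frac{16}{25}-\frac49<3.86,
\]
and therefore
\[
2\pi\T^0_{3/4}\geq\frac1{3.86}\int_0^\infty\frac{\tanh(\pi\lambda)\,d\lambda}{\lambda(1+4\lambda^2)}
=\frac{2\log2}{3.86}>0.35>\frac{2\Gamma(\frac54)^2}{\pi\Gamma(\frac34)^2}=2\pi\beta(\tfrac34).
\]
This proves the assertions about $C_\Pi$, and that $\alpha_\Pi>\frac32$.

\emph{The disc: monotonicity in $\alpha$.} Write $\T_s=\T_s^{W_s}$ and
$g_{s,y}=g(\cdot,y)\in L^2(\Hy^2)$. Since $Q_{W_s}\geq0$, for $0<\theta<1$ the operator
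\[
M_{s,\theta}=\big(\theta^{-1}(1+W_s)^{-1}-p_s(L)^{-1}\big)^{-1}
\]
is bounded and positive. Expanding it in a geometric series we get
\begin{equation}\label{TM}
\T_s(y)=\sup_{0<\theta<1}\langle g_{s,y},M_{s,\theta}\,g_{s,y}\rangle .
\end{equation}
Let $s<s'<1$. Then $M_{s',\theta}\leq M_{s,\theta}$ by Lemma~\ref{hyper}, and
$g_{s',y}=K(L)g_{s,y}$ with $K=p_s/p_{s'}$. The function $K$ is the product over
$k\geq0$ of
\[
\frac{1+z/b^2}{1+z/a^2}=\frac{a^2}{b^2}+\Big(1-\frac{a^2}{b^2}\Big)\frac{a^2}{a^2+z},
\qquad a=k+\tfrac12+s,\quad b=k+\tfrac12+s'.
\]
The operator $(a^2+L)^{-1}$ has a positive kernel of total mass $(a^2-\frac14)^{-1}$.
So for a partial product $K_N$ the function $K_N(L)g_{s,y}$ is an integral of the
functions $g_{s,x}$ against a positive measure of mass $K_N(-\frac14)$. We apply the
triangle inequality for the norm $\|M_{s,\theta}^{1/2}\cdot\|_2$ and let $N\to\infty$,
obtaining
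\[
\sup\T_{s'}\leq K(-\tfrac14)^2\sup\T_s=\frac{\gamma(s)^2}{\gamma(s')^2}\sup\T_s,
\qquad\gamma(s)=\frac{\Gamma(s)\Gamma(s+1)}{\Gamma(s+\frac12)^2}.
\]
The function
$\gamma(s)^2\beta(s)=\Gamma(s+1)^2/\big(4\pi^2\Gamma(s+\frac12)^2(1-s)\big)$ increases.
Hence (\ref{mass}) for $s$ implies (\ref{mass}) for $s'$.

The set $\{\alpha:C_B=\sigma\}$ is closed in $(1,2)$, because for fixed $u$ both sides of
(\ref{HSM}) with $c=\sigma$ are continuous in $\alpha$. It does not contain
$\alpha_\Pi$, because $\T_s>\T^0_s$. It remains to show that it contains $\frac74$.

\emph{The disc for $s=\frac78$.} Let $\omega=1-|x|^2$ and $X=1+4L$. We have
$4L\sqrt\omega=\omega\sqrt\omega$, and a positive solution yields $\omega\leq X-1$ in the
sense of forms. Also $\omega\leq1$. Writing $f=X^{-1}f+(1-X^{-1})f$ we get
\[
\langle f,\omega f\rangle\leq2\langle f,(X-1)X^{-2}f\rangle+2\|(1-X^{-1})f\|_2^2
=2\langle f,(1-X^{-1})f\rangle .
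\]
By Lemma~\ref{hyper}, $W_s\leq\frac s6\omega$ and
$s(1-X^{-1})\leq1-X^{-s}\leq1-p(L)^{-1}$. Therefore $1+W_s\leq U(L)$, where
$U=(4p-1)/(3p)\leq p$. By (\ref{TM}),
\[
\T_s(y)\leq\int\frac{U\,d\nu}{p(p-U)}=\int\frac{4p-1}{3p-1}\,\frac{d\nu}{p(p-1)}
\leq\frac32\,\T_s^0 .
\]
From $p\geq(1+4\lambda^2)^s$ we obtain $p(p-1)\geq4s\lambda^2(1+4\lambda^2)^{2s-1}$. From
$\coth^2x\geq x^{-2}+\frac23$ we obtain
$\tanh(\pi\lambda)\leq\pi\lambda(1+4\lambda^2)^{-1/2}$. Thus
\[
2\pi\T^0_{7/8}\leq\frac\pi7\int_0^\infty\frac{dt}{(1+t^2)^{5/4}}
=\frac{\pi^{3/2}\Gamma(\frac34)}{14\,\Gamma(\frac54)}<0.54 .
\]
Consequently
$2\pi\T_{7/8}<0.81<\frac4\pi\Gamma(\frac{11}8)^2/\Gamma(\frac78)^2=2\pi\beta(\frac78)$,
which is (\ref{mass}).
\end{proof}

For $W=0$ or $W=W_s$, let $\mathcal H$ be the completion of $C_c^\infty(\Hy^n)$ in the
norm $Q_W^{1/2}$. It embeds in $L^q$. The embedding is injective, since $Q_W(\cdot,\phi)$
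is $L^q$-continuous for each $\phi\in C_c^\infty$, by (\ref{conformal}).

\begin{thm}\label{attained}
Let $n\geq2$ and $1<\alpha<2$. Each of the constants $C_\Pi$, $C_B$ is attained in
$\mathcal H$ if and only if it is smaller than $\sigma$.
\end{thm}

\begin{proof}
Put $\Sigma=\A\sigma/\Lambda$, and let $\mu$ be the infimum of $Q_W(f)/\|f\|_q^2$.
Suppose that $\mu<\Sigma$. We follow the method of Lieb \cite{Lieb}. By
\cite[Lemma 3.2]{DF}, $Q_{W_s}(f)\geq c\langle f,(1-|x|^2)f\rangle$. Hence $Q_{W_s}$ and
$Q_0$ are comparable by Lemma~\ref{hyper}(a), and (\ref{subcrit}) holds for $Q_W$.

The resolvents of $L$ have kernels which decrease with the distance. By
Lemma~\ref{hyper} and the Riesz rearrangement inequality on $\Hy^n$
\cite[Chapter 7]{Baernstein}, symmetric decreasing rearrangement does not increase
$Q_W$. So there is a minimizing sequence of nonnegative, radially nonincreasing functions
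$f_j$ with $\|f_j\|_q=1$. It is bounded in $L^r$ for each $2<r\leq q$. Thus
$f_j(x)\leq C_r\operatorname{vol}(B_{|x|})^{-1/r}$. By Helly's theorem and dominated
convergence, a subsequence converges to some $f$ almost everywhere, in $L^r$ for all
$2<r<q$, and weakly in $\mathcal H$.

Given $\eta>0$, for small $t>0$ we have $(1-e^{-tz})^2p(z)\leq(1+\eta)(p(z)-1)$ for all
$z\geq0$. We apply the Sobolev inequality $\Sigma\|\phi\|_q^2\leq\langle\phi,p(L)\phi\rangle$
to $\phi=(1-e^{-tL})v$. As $e^{-tL}$ is bounded from $L^r$ to $L^q$, we get
\[
\|v\|_q\leq\big((1+\eta)Q_0(v)/\Sigma\big)^{1/2}+C_{t,r}\|v\|_r,\qquad v\in\mathcal H .
\]
Let $v_j=f_j-f$. Then $\langle v_j,Wv_j\rangle\to0$, because $W\in L^{r/(r-2)}$ for $r$
close to $2$. It follows that $Q_W(v_j)\geq\Sigma\|v_j\|_q^2-o(1)$. With $m=\|f\|_q^q$,
the Brezis--Lieb lemma gives $\|v_j\|_q^q\to1-m$, whence
\[
\mu\geq Q_W(f)+\Sigma(1-m)^{2/q}\geq\mu m+\Sigma(1-m).
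\]
So $m=1$ and $f$ is a minimizer.

Suppose now that $\mu=\Sigma$ is attained, so that $n=2$. We use a second variation
argument, as in \cite{Druet,FrankLieb}. In the ball model we have a form
$Q=\E_{\R^2}-\A^{-1}\int V(\cdot)^2$ and a minimizer $u$, vanishing off $B$, with
$\|u\|_q=1$ and $Q(u)=\sigma$. By Hersch's lemma there is a conformal map $\xi$ of
$\R^2\cup\{\infty\}$ onto $S^2$ with $\int\xi|u|^q\,dx=0$. Write
$u=J_\xi^{1/q}\,\tilde u\circ\xi$, where $J_\xi$ is the Jacobian. Then
\begin{align*}
\sum_{i=1}^3Q(\xi_iu)-Q(u)&=\frac12\iint u(x)u(y)\frac{|\xi(x)-\xi(y)|^2}{|x-y|^{2+\alpha}}\,dx\,dy\\
&=\frac12\iint_{S^2\times S^2}\frac{\tilde u(\zeta)\tilde u(\zeta')}{|\zeta-\zeta'|^\alpha}\,d\zeta\,d\zeta'
\leq\frac{4^{1-s}\pi}{2-\alpha}\|\tilde u\|_2^2 .
\end{align*}
This holds first for test functions. It shows that multiplication by $\xi_i$ is bounded
on the completion, and so it holds there too. Since $\tilde u$ vanishes on an open set,
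H\"older's inequality is strict, and $\|\tilde u\|_2^2<(4\pi)^s$. The right side is
therefore smaller than $4\pi^{1+s}/(2-\alpha)=(q-2)\sigma$. On the other hand, the second
variation in the direction $\xi_iu$ gives $Q(\xi_iu)\geq(q-1)\sigma\int\xi_i^2|u|^q$.
Summing over $i$ we reach a contradiction.
\end{proof}

We turn to general planar domains. Let $\frac32\leq\alpha<2$ and $\eps=2-\alpha$. Until
the end of the proof of Theorem~\ref{planar}, the constants $c,C>0$ do not depend on
$\alpha$. For an open interval $I\subset\R$, possibly unbounded, and an open set
$D\subsetneq\R^2$ we put
\[
\Rem_I(f)=\E_I(f)-\kappa_{1,\alpha}\int_I\frac{f^2}{\delta_I^\alpha},\qquad
\Rem_D(u)=\E_D(u)-\kappa_{2,\alpha}\int_D\frac{u^2}{m_D^\alpha}.
\]

\begin{lem}\label{oned}
Let $f\in C_c^\infty(I)$ and $x\in I$. Then $\Rem_I(f)\geq0$, and
\begin{equation}\label{near}
f(x)^2\leq C\eps|t-x|^{\alpha-1}\Rem_I(f)+Cf(t)^2\quad\text{if }|t-x|\leq\tfrac12\delta_I(x).
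\end{equation}
If $\delta_I(x)\leq R$ and $N\geq1$, then
\begin{equation}\label{far}
f(x)^2\leq C\eps NR^{\alpha-1}\Rem_I(f)+\frac{C}{N^{3/2}R}\int_{NR<|t-x|<2NR}f(t)^2\,dt .
\end{equation}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
We begin with an estimate of the type considered in \cite{BBM}. For $v$ smooth on a
compact interval $J$,
\begin{equation}\label{morrey}
(\osc_Jv)^2\leq C\eps|J|^{\alpha-1}\E_J(v).
\end{equation}
Indeed, let $J=[0,\pi]$ and extend $v=\sum c_k\cos kt$ evenly and periodically. Then
\[
8\E_J(v)\geq\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{(v(t+r)-v(t))^2}{|r|^{1+\alpha}}\,dt\,dr
\geq c\sum_{k\geq1}k^2c_k^2\int_0^{1/k}r^{1-\alpha}dr=\frac c\eps\sum_{k\geq1}k^\alpha c_k^2,
\]
and (\ref{morrey}) follows by the Cauchy--Schwarz inequality. This proves the lemma for
$I=\R$.

Otherwise we may assume that $I=(0,\ell)$, $\ell\leq\infty$, and $x=\delta_I(x)$. Let
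$w(t)=(t(1-t/\ell))^{(\alpha-1)/2}$ and $v=f/w$. The ground state representation
\cite[Lemmas 2.1, 2.2 and (2.3)]{DydaHint} gives
\[
\E_I(f)\geq\frac12\int_I\!\int_I\frac{(v(t)-v(t'))^2w(t)w(t')}{|t-t'|^{1+\alpha}}\,dt\,dt'
+\kappa_{1,\alpha}\int_If^2\Big(\frac1t+\frac1{\ell-t}\Big)^\alpha dt,
\]
the case $\ell=\infty$ being a limit. As $\kappa_{1,\alpha}\geq c/\eps$, we see that
$\Rem_I(f)$ is at least the first term on the right plus
$c\eps^{-1}\ell^{-\alpha}\int f^2$. If $w\geq w(x)/2$ between $x$ and $t$, then
(\ref{morrey}) yields
\begin{equation}\label{step}
f(x)^2\leq C\eps|t-x|^{\alpha-1}\Rem_I(f)+2\frac{w(x)^2}{w(t)^2}f(t)^2 .
\end{equation}
Since $\delta_I(t)/2\leq t(1-t/\ell)\leq\delta_I(t)$, this proves (\ref{near}).

If $\ell\geq6NR$, we average (\ref{step}) over $x+NR<t<x+2NR$. Here $t\leq\ell/2$, so
$w$ increases on $[x,t]$ and $w(x)^2/w(t)^2\leq2N^{-1/2}$. If $\ell<6NR$, we use
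(\ref{step}) with a point $t\in(\ell/2,3\ell/4)$ at which
$f(t)^2\leq\frac4\ell\int f^2\leq C\eps\ell^{\alpha-1}\Rem_I(f)$. In both cases we get
(\ref{far}).
\end{proof}

Let $\pi_h$ be the orthogonal projection onto $h^\perp$. We say that an open set
$D\subsetneq\R^2$ has \emph{$\eta$-thick complement} if
\[
\int_{S^1}\big|\pi_h\big(\overline{B(z,R)}\setminus D\big)\big|\,dh\geq\eta R,
\qquad z\in\partial D,\ R>0 .
\]
For a simply connected domain this holds with $\eta=4$, because
$\overline{B(z,R)}\setminus D$ contains a continuum joining $z$ to $\partial B(z,R)$. For a
bounded Lipschitz domain it holds with some $\eta>0$.

\begin{cor}\label{local}
If $D$ has $\eta$-thick complement, $z\in\partial D$ and $R\geq1$, then
\[
\int_{B(z,R)}u^2\,dx\leq C(\eta)\,\eps R^2\,\Rem_D(u),\qquad u\in C_c^\infty(D).
\]
\end{cor}

\begin{proof}
Let $z=0$. For $x\in D$ and $h\in S^1$, let $I$ be the component of $\{t:x+th\in D\}$
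containing $0$, and let $\rho(x,h)=\Rem_I(u(x+\cdot\,h))$. By the formula of Loss and
Sloane \cite[Lemma 2.4]{LS}, $\Rem_D(u)$ is at least
$\frac12\int_{S^1}dh\int_{h^\perp}\sum_I\Rem_I(u(y+\cdot\,h))\,dy$, where $I$ runs over the
components of $\{t:y+th\in D\}$. Hence
\begin{equation}\label{lines}
\int_{B_R\cap D}\int_{S^1}\rho(x,h)\,dh\,dx\leq4R\,\Rem_D(u).
\end{equation}
Put $\Theta(x)=\{h:d_h(x)\leq4R\}$, so that $\Theta(x)=S^1$ for $x\notin D$. A line which
meets $\overline{B_{R/2}}\setminus D$ has a chord of length at least $R$ in $B_R$.
Therefore $\int_{B_R}|\Theta(x)|\,dx\geq\eta R^2/2$. With $\eta_1=\eta/100$ and
$E=\{x\in B_R:|\Theta(x)|\geq\eta_1\}$, it follows that $|E|\geq7\eta_1R^2$.

For $x\in E\cap D$ we average (\ref{far}), with $4R$ in place of $R$, over
$h\in\Theta(x)$. Then we integrate in $x$. Polar coordinates and (\ref{lines}) give
\[
\int_Eu^2\leq C\eps NR^\alpha\Rem_D(u)+CN^{-5/2}\int_{B_{9NR}}u^2 .
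\]
Now let $x\in B_R\setminus E$. The points $x+th$ with $h\in\Theta(x)$ and $0<t<2R$ cover
an area of at most $2\eta_1R^2$. The other points of $E$ thus have measure at least
$5\eta_1R^2$, and (\ref{near}) applies on the line from $x$ to each of them. Averaging
over these points and integrating in $x$ we get
\[
\int_{B_R\setminus E}u^2\leq C\eps R^\alpha\Rem_D(u)+C\int_Eu^2 .
\]
So the finite number $M=\sup_{R\geq1}R^{-2}\int_{B_R}u^2$ satisfies
$M\leq C\eps N\Rem_D(u)+CN^{-1/2}M$ with $C=C(\eta)$. We choose $N$ so that
$CN^{-1/2}\leq\frac12$.
\end{proof}

\begin{thm}\label{planar}
For each $\eta>0$ there is $\alpha_*(\eta)<2$ such that \textup{(\ref{sharp})} holds for
$\alpha_*(\eta)\leq\alpha<2$ and all open $D\subsetneq\R^2$ with $\eta$-thick complement.
In particular, for $\alpha_*(4)\leq\alpha<2$ we have $C(D,m_D)=\sigma$ for all simply
connected, and $C(D,\delta_D)=\sigma$ for all convex domains $D\subsetneq\R^2$.
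\end{thm}

\begin{proof}
We use Lemma~\ref{criterion} with $V=\A(k_D+\kappa_{2,\alpha}m_D^{-\alpha})$. Then
$Q=\A\Rem_D$, and $c\eps\leq\A\leq C\eps$. By translation and scaling it is enough to
show that $T(0)\leq H_D(0)$ when $\delta_D(0)=2$. Since
$m_D^{-\alpha}\leq2\delta_D^{-\alpha}$ and $\A\kappa_{2,\alpha}\leq\Lambda$, we then have
$V\leq C$ on $B_1$.

The Poisson kernel of $B_r$ at the origin is \cite{BGR}
\[
P_r(x)=\frac{\sin\pi s}{\pi^2}\,\frac{r^\alpha}{(|x|^2-r^2)^s|x|^2}\,1_{\{|x|>r\}} .
\]
Let $P$, $\phi$ and $\bar H$ be the means over $\frac12<r<1$ of $P_r$,
$G_{B_r}(\cdot,0)$ and $H_{B_r}(0)$, respectively. From $\sin\pi s\leq\pi(1-s)$,
(\ref{Riesz}) and (\ref{HB}) we obtain
\[
P(x)\leq\frac C{(1+|x|)^3},\qquad
\phi(x)\leq C|x|^{-1/2}\log\frac e{|x|}\,1_{B_1}(x),\qquad\bar H\geq H_B(0)\geq\frac c\eps .
\]
Write $G=G_D$, $\mathbf G=\sum_{k\geq0}G(VG)^k$ and $\psi=P+V\phi$. The decomposition
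$G(\cdot,0)=G_{B_r}(\cdot,0)+GP_r$ gives $G(\cdot,0)=\phi+GP$. Consequently
\begin{align*}
H_D(0)&=\bar H-GP(0)=\bar H-\langle P,\phi\rangle-\langle P,GP\rangle,\\
T(0)&=\langle\phi+GP,(V+V\mathbf GV)(\phi+GP)\rangle
=\langle\phi,V\phi\rangle+\langle\psi,\mathbf G\psi\rangle-\langle P,GP\rangle,
\end{align*}
where we rearranged series with nonnegative terms. Thus
\begin{equation}\label{HT}
H_D(0)-T(0)=\bar H-\langle\phi,\psi\rangle-\langle\psi,\mathbf G\psi\rangle .
\end{equation}
The bounds above give $\langle\phi,\psi\rangle\leq C$. For $R\geq1$ the ball $B_R$ lies in
a ball of radius $3R$ centred on $\partial D$. By Corollary~\ref{local}, for
$u\in C_c^\infty(D)$,
\[
|\langle\psi,u\rangle|\leq C\sum_{k\geq0}2^{-2k}\|u\|_{L^2(B_{2^k})}\leq C(\eta)\,Q(u)^{1/2}.
\]
The same bound holds for the larger forms of $(-\Delta)^s-V_j$ on $D_j$, in the notation
of the proof of Lemma~\ref{criterion}. Their Green functions increase to $\mathbf G$, so
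$\langle\psi,\mathbf G\psi\rangle\leq C(\eta)^2$ by duality. Hence (\ref{HT}) is at least
$c/\eps-C-C(\eta)^2$, which is positive for small $\eps$.
\end{proof}

For $\alpha=2$ and $n\geq3$ we let $C(D,\delta_D)$ be the infimum of
$\int_D(|\nabla u|^2-\frac14u^2\delta_D^{-2})\,dx$ over $u\in C_c^\infty(D)$ with
$\|u\|_q=1$, and again $C_\Pi=C(\Pi,x_n)$.

\begin{thm}\label{counter}
\textup{(a)} Let $1<\alpha<2$, $C_\Pi<\sigma$ and $b_\alpha\leq2n^{\alpha/2}$. Then
$C(B,\delta_B)<C_\Pi$. The assumptions hold for each $n\geq2$ if $\alpha$ is close to
$1$, and for each $\alpha$ if $n$ is large.

\textup{(b)} Let $\alpha=2$ and let $D$ be a cube in $\R^n$. There is an absolute
constant $c>0$ such that $C(D,\delta_D)\leq C_\Pi-c\log n$ for all large $n$.
\end{thm}

\begin{proof}
(a) The right side of (\ref{Wdelta}) is a concave function of $z=|x|^2\in[0,1]$, and it
equals $1$ at $z=1$. By (\ref{F1}) and Jensen's inequality, its value at $z=0$ exceeds
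$\tau/F(1)\geq2n^{\alpha/2}/b_\alpha\geq1$. Hence $W>0$ in $B$. By
Theorem~\ref{attained}, $C_\Pi$ has a minimizer $f$. If $f_j\in C_c^\infty$ converge to
$f$ in $\mathcal H$, then Fatou's lemma gives
$\limsup Q_W(f_j)\leq Q_0(f)-\langle f,Wf\rangle<Q_0(f)$. The last assertion follows from
$b_1=2$ and Theorem~\ref{main}.

(b) We first show that
\begin{equation}\label{lower}
C_\Pi\geq\tfrac{\pi e}2\,n-C,\qquad n\geq4 .
\end{equation}
Let $u\in C_c^\infty(\Pi)$, $\|u\|_q=1$, $v=x_n^{-1/2}u$ and $r=1+q/2\leq3$. The
functional equals $a+b$, where $a=\int|\nabla_{x'}u|^2$ and $b=\int x_n|\partial_nv|^2$.
As in \cite{FL},
\[
|u(x',t)|^r\leq r\int_t^\infty|u|^{q/2}\,x_n^{1/2}|\partial_nv|\,dx_n,
\]
so $\|u(\cdot,t)\|_r^r\leq3\sqrt b$ for every $t$. By H\"older's inequality
\[
\|u(\cdot,t)\|_q^q\leq\|u(\cdot,t)\|_{2(n-1)/(n-3)}^2\,\|u(\cdot,t)\|_r^{2r/(n-1)}.
\]
The sharp Sobolev constant in $\R^k$ is
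$S_k=\pi k(k-2)(\Gamma(\frac k2)/\Gamma(k))^{2/k}=\frac{\pi e}2k+O(1)$. Integrating in $t$
we get $S_{n-1}\leq a\,(9b)^{1/(n-1)}$. Hence
\[
a+b\geq n\Big(\frac a{n-1}\Big)^{\frac{n-1}n}b^{\frac1n}
\geq n\,9^{-\frac1n}\Big(\frac{S_{n-1}}{n-1}\Big)^{\frac{n-1}n},
\]
and (\ref{lower}) follows.

For the cube we exploit the small fluctuations of the maximum of $n$ independent Gaussian
variables. Let $\varphi(t)=(2\pi)^{-1/2}e^{-t^2/2}$ and fix $k\geq2$. Define $\ell$ by
$n\varphi(\ell)/\ell=e^{2-k}$, so that $\ell^2\sim2\log n$. Let $D=(-\ell,\ell)^n$ and
\[
\chi(t)=\min\{1,\ell(\ell-|t|)_+\},\quad f=Z^{-1/2}\chi\sqrt\varphi,\quad
u(x)=\prod_{i=1}^nf(x_i)\in H^1_0(D),
\]
where $Z=\int\chi^2\varphi\leq 1$. Both $Z$ and $m=\int t^2f^2$ tend to $1$ as
$n\to\infty$. Below $n$ is large, depending on $k$, and $C$ is absolute.

Since $-(\sqrt\varphi)''=(\frac12-\frac{t^2}4)\sqrt\varphi$, we have
\[
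m\int(f')^2=\frac{m(2-m)}4+\frac mZ\int(\chi')^2\varphi
\leq\frac14+C\ell\varphi(\ell)\leq\frac14+\frac{Ce^{-k}\ell^2}n .
\]
By Jensen's inequality, and because the Gaussian maximizes entropy for a given variance,
\[
\|u\|_q^2\geq\exp\Big(2\int f^2\log f^2\Big)\geq\frac1{2\pi em}.
\]
Under the probability measure $u^2dx$ the coordinates are independent. Each of them lies
in $(\ell-\frac k\ell,\ell-\frac{k-1}\ell)$ with probability at least
$e^{k-2}\varphi(\ell)/\ell=1/n$. So $\delta_D<k/\ell$ with probability at least
$\frac12$, and $\int u^2\delta_D^{-2}\geq\ell^2/(2k^2)$. Altogether
\[
C(D,\delta_D)\leq2\pi e\Big(\frac n4+Ce^{-k}\ell^2-\frac{m\ell^2}{8k^2}\Big).
\]
For a large fixed $k$ the right side is at most $\frac{\pi e}2n-c\log n$. Comparison with
(\ref{lower}) completes the proof.
\end{proof}

\end{document}
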